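\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nobreak\smallskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

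\title{Multiplicity loci of pluri-theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14K25, 14H40, 14F18}
\keywords{theta divisor, multiplicity, Martens' theorem, generic vanishing, subadjunction}

\begin{document}

\begin{abstract}
Let $D$ be an effective divisor in the class $k\Theta$ on an indecomposable principally polarized abelian variety. Ein and Lazarsfeld showed that $D$ has multiplicity at most $kc$ along any subvariety of codimension $c$. We prove the bound $k(c+1)/2$, which is attained for every odd $c$, in two settings: for all symmetric divisors on an arbitrary such variety, and for all divisors on the Jacobian of an arbitrary curve. For the remaining divisors we prove the bound $k(3c+1)/4$ and reduce the sharp bound to the generic vanishing conjecture. The proof for Jacobians combines a semistability theorem for the normal bundles of the loci $W_d$ with a subadjunction inequality for ideals of derivatives.
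\end{abstract}
\maketitle

\section{Introduction}

Let $(A,\Theta)$ be an indecomposable complex principally polarized abelian variety (ppav) of dimension $g\ge2$, with $\Theta=-\Theta$. A \textbf{pluri-theta divisor of level $k$} is an effective divisor $D$ numerically equivalent to $k\Theta$. It is \textbf{symmetric} if $D=-D$. This paper is about the size of the loci
\[
\Sigma_m(D)=\{x\in A\mid \mult_xD\ge m\}.
\]
On a Jacobian, the theorems of Riemann and Martens give $\dim\Sigma_m(\Theta)\le g-2m+1$, with equality for hyperelliptic curves. The analogue in level $k$ is that $\dim \Sigma_m(D)\le g+1-2m/k$ whenever $m\ge 1$ and $\Sigma_m(D)$ is nonempty. Equivalently,
\begin{equation}\label{eq:main}
\mult_WD\le \frac{k(c+1)}{2}
\end{equation}
for every subvariety $W\subset A$ of codimension $c\ge1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a pluri-theta divisor of level $k$ on an indecomposable ppav $(A,\Theta)$. Then \eqref{eq:main} holds for every $W$ in each of the following cases:
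\begin{enumerate}
\item $D$ is symmetric;
\item $(A,\Theta)$ is the Jacobian of a smooth curve.
\end{enumerate}
\end{theorem}

Every divisor of level $1$ or $2$ has a symmetric translate, so in these levels there is no restriction at all. The divisor $k\Theta$ on a hyperelliptic Jacobian attains the bound for every odd $c\le g$.

The classical bound is $\mult_WD\le kc$. It is due to Koll\'ar \cite[Theorem 17.13]{Kol95} for $k=1$ and to Ein and Lazarsfeld \cite[Proposition 3.5]{EL97} in general, and Hacon \cite{Hac99} described the cases of equality. At points, Popa \cite{Pop18} and Lozovanu \cite{Loz20} have stronger bounds for isolated singularities. Lozovanu also obtained $\mult_xD\le k\bigl(g-\frac{g-1}{g+1}\bigr)$ from a conjecture of Debarre on Seshadri constants.

The case $k=1$ of \eqref{eq:main} was proposed by Casalaina-Martin \cite[Question 4.7]{CM08}. Meng and Popa \cite{MeP26} deduced it from the generic vanishing conjecture of \cite{PP08}, and another version of their preprint states it unconditionally as its Theorem D. We claim no priority for $k=1$. We do rely on two recent theorems proved both in \cite{MeP26} and by Huang and Jiang \cite{HJ26}, which are recalled in \S\ref{sub:GV}.

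We first work on an arbitrary ppav, and then turn to Jacobians, where equality occurs and the argument is more delicate.

\subsection{Divisors on arbitrary abelian varieties}
The multiplier ideals relevant to \eqref{eq:main} define generic vanishing (GV) subvarieties. In \S\ref{sub:symGV} we show that a symmetric GV subvariety, other than a point or a divisor, exists only on a hyperelliptic Jacobian. Away from those Jacobians this improves on \eqref{eq:main}.

\begin{theorem}\label{thm:gap}
Suppose that $(A,\Theta)$ is not a hyperelliptic Jacobian, and let $D$ be symmetric of level $k$. Then $\mult_WD\le kc/2$ for every subvariety $W$ of codimension $2\le c\le g-1$.
\end{theorem}

We do not prove \eqref{eq:main} in full for nonsymmetric divisors on ppavs which are not Jacobians. For these we have the following.

\begin{theorem}\label{thm:general}
Let $D$ be any pluri-theta divisor of level $k$ on an indecomposable ppav, and let $W$ have codimension $c$.
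\begin{enumerate}
\item We have $\mult_WD\le k(3c+1)/4$.
\item If \eqref{eq:main} fails, then $(A,\Theta)$ is not a Jacobian, and it contains GV subvarieties $Y_1\subsetneq Y_2$ with $W\subseteq Y_1$ and $3\le\dim Y_1<\dim Y_2\le g-4$.
\end{enumerate}
In particular \eqref{eq:main} holds if $c\le4$ or $g\le7$, and it holds on every ppav which satisfies the generic vanishing conjecture.
\end{theorem}

\subsection{Divisors on Jacobians}
On the Jacobian of a curve $C$, the GV subvarieties are the translates of the loci $\pm W_d$. In \S\S\ref{sub:curves}--\ref{sub:semistable} we study their normal bundles.

\begin{theorem}\label{thm:normal}
Let $C$ be any smooth curve of genus $g$ and let $1\le d\le g-1$. There is a dominant family of smooth projective curves $\Gamma\to (W_d)_{\mathrm{reg}}$ on which the normal bundle of $W_d$ is semistable of slope $2(\Theta\cdot\Gamma)/(g-d+1)$.
\end{theorem}

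For $d=1$ this amounts to the theorem of Paranjape and Ramanan \cite{PR88} on the kernel bundle of $K_C$. To treat subvarieties other than the $W_d$, we differentiate an equation of $D$ and pass to a log canonical center of the resulting ideal. In \S\ref{sub:subadj} we prove a subadjunction inequality in which each derivative contributes the slope of the normal bundle. The proofs are completed in \S\ref{sub:proofs}, and \S\ref{sub:bundles} gives a Martens theorem for vector bundles.

\section{Divisors on arbitrary abelian varieties}

Throughout, $(A,\Theta)$ is indecomposable, subvarieties are closed and integral, and tangent spaces to $A$ are identified by translation.

\subsection{Multiplier ideals and GV subvarieties}\label{sub:GV}

\begin{definition}
An ideal sheaf $I\subseteq\OO_A$ is \textbf{admissible} if $H^i(A,I(2\Theta)\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0A$. A \textbf{GV subvariety} is the zero scheme of an admissible ideal other than $0$ and $\OO_A$.
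\end{definition}

This agrees with the usual terminology by the first part of the next theorem, which collects the results we quote.

\begin{theorem}\label{thm:known}
Let $Y\subset A$ be a GV subvariety of dimension $d$.
\begin{enumerate}
\item The scheme $Y$ is integral and geometrically nondegenerate, $I_Y(\Theta)$ is a GV sheaf, and $Y$ has minimal class $[\Theta]^{g-d}/(g-d)!$ \textup{(\cite{MeP26}, \cite[Theorem 1.3]{HJ26})}.
\item The set $V=\{v\mid Y+v\subseteq\Theta\}$ is a subvariety of dimension $g-1-d$ and of minimal class, and $Y+V=\Theta$ \textup{(\cite{PP08}, \cite[Theorem 2]{Sch17})}.
\item If $(A,\Theta)$ is a Jacobian, then $Y$ is a translate of $\pm W_d$ \textup{(\cite{Deb95})}.
\item If $g\ge3$ and $d\in\{1,g-2\}$, or if $g\ge6$ and $d\in\{2,g-3\}$, then $(A,\Theta)$ is a Jacobian \textup{(\cite{PP08}, \cite{Che26})}.
\end{enumerate}
\end{theorem}

In particular a GV divisor is a translate of $\Theta$. The \textbf{generic vanishing conjecture} predicts that the only GV subvarieties with $1\le d\le g-2$ are, up to sign and translation, the $W_d$ and the Fano surfaces of cubic threefolds. We also need the solution of a conjecture of Beauville, which builds on \cite{Che26}.

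\begin{theorem}[{\cite{MeP26}, \cite[Theorem 1.1]{HJ26}}]\label{thm:beauville}
If $\Sing\Theta$ has codimension $3$ in $A$, then $(A,\Theta)$ is a hyperelliptic Jacobian.
\end{theorem}

The codimension is never smaller, since $\Theta$ is normal with rational singularities \cite[Theorem 1]{EL97}.

For a prime divisor $E$ over $A$, let $a(E)$ be its log discrepancy. We use the following standard properties of multiplier ideals; see \cite[Chapter 9]{Laz04}.

\begin{facts}\label{facts}
Let $\fa\ne0$ be an ideal sheaf and $t>0$ a rational number.
\begin{enumerate}
\item The ideal $\JJ(\fa^t)$ is defined by the inequalities $\ord_Eh>t\ord_E\fa-a(E)$, where $E$ runs over the prime divisors on a log resolution. Its zero set is the union of the centers of those $E$ with $a(E)\le t\ord_E\fa$.
\item If $W$ has codimension $c$ and $t\ord_W\fa\ge c+j-1$ for an integer $j\ge1$, then $\JJ(\fa^t)$ vanishes to order at least $j$ along $W$.
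\item If $\fa\otimes L$ is globally generated for some $L\equiv k\Theta$ and $tk<2$, then $\JJ(\fa^t)$ is admissible. This is Nadel vanishing.
\end{enumerate}
\end{facts}

For $\Theta$ itself we follow \cite{MeP26} and use the first Hodge ideal $I_1(\Theta)$.

\begin{theorem}[{\cite[Theorems E and 28.2]{MuP19}}]\label{thm:hodge}
The ideal $I_1(\Theta)$ is admissible and is trivial away from $\Sing\Theta$. If $W$ has codimension $c$ and $m=\mult_W\Theta$, then $I_1(\Theta)$ vanishes along $W$ to order at least $\min\{m-1,2m-c\}$.
\end{theorem}

\subsection{Symmetric GV subvarieties}\label{sub:symGV}

\begin{proposition}\label{prop:symmetric}
If $A$ contains a GV subvariety $Y=-Y$ of dimension $1\le d\le g-2$, then $(A,\Theta)$ is a hyperelliptic Jacobian.
\end{proposition}

The first step uses the projectors of Ran \cite{Ran81} and Schreieder \cite{Sch17}. The second step produces singular points of $\Theta$ from two decompositions of a general point.

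\begin{proof}
Let $V$ be as in Theorem \ref{thm:known}(2). Then $V=-V$. The Pontryagin product of the two minimal classes shows that the addition map $Y\times V\to\Theta$ has degree $N=\binom{g-1}{d}$. On a small ball $U$ around a general point of $\Theta$ we therefore have $N$ holomorphic decompositions
\[
z=y_i(z)+v_i(z),\qquad y_i(z)\in Y_{\mathrm{reg}},\quad v_i(z)\in V_{\mathrm{reg}}.
\]
Put $T_i=T_{y_i}Y$ and $T_i'=T_{v_i}V$. Then $T_z\Theta=T_i\oplus T_i'$, and $P_i=dy_i$ is the projector onto $T_i$ along $T_i'$.

\step{Step 1: Choosing two decompositions.}
Since $\Theta$ is ample with rational singularities, $\sum_i\wedge^jP_i$ is a scalar for $0\le j\le d$; this is the main theorem of \cite[\S3]{Sch17}. Taking traces determines the scalars:
\begin{equation}\label{eq:projectors}
\sum_{i=1}^N\wedge^dP_i=\id,\qquad \sum_{i=1}^N\wedge^{d-1}P_i=(g-d)\id .
\end{equation}
The first equation writes the identity of an $N$-dimensional space as a sum of $N$ operators of rank one. These operators are thus mutually orthogonal, so $P_iP_j$ has rank at most $d-1$ for $i\ne j$. The second equation gives
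\[
\sum_{j\ne1}\wedge^{d-1}(P_1P_jP_1)=(g-d-1)\wedge^{d-1}P_1\ne0 .
\]
After renumbering and shrinking $U$, we may assume that $P_1P_2P_1$ has rank $d-1$. Then so do $P_1P_2$ and $P_2P_1$. This means that $T_1\cap T_2'$ and $T_2\cap T_1'$ are lines.

\step{Step 2: Constructing singular points.}
Consider the map
\[
w:U\to A,\qquad w=y_1-v_2=y_2-v_1 .
\]
Its differential is $P_1+P_2-\id$. If $x$ is in the kernel, then $P_1x=x-P_2x$ lies in $T_1\cap T_2'$ and $P_2x=x-P_1x$ lies in $T_2\cap T_1'$. Conversely, both lines lie in the kernel. Hence $w$ has rank $g-3$.

Because $V=-V$, the image of $w$ is contained in $\Theta$. Suppose that $w(z)$ is a smooth point of $\Theta$ for all $z$ in a nonempty open set. The subvarieties $Y-v_2$ and $y_2-V$ of $\Theta$ pass through $w(z)$, with tangent spaces $T_1$ and $T_1'$. Therefore
\[
T_{w(z)}\Theta=T_1\oplus T_1'=T_z\Theta .
\]
The Gauss map of $\Theta$ then factors locally through $w$ and has rank at most $g-3$. This is impossible, since it dominates $\mathbb P^{g-1}$ \cite[\S4.4]{BL04}. So $w(U)\subseteq\Sing\Theta$, and Theorem \ref{thm:beauville} applies.
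\end{proof}

\begin{proposition}\label{prop:nonhyp}
Suppose that $(A,\Theta)$ is not a hyperelliptic Jacobian, and let $D$ be symmetric of level $k$. For $W$ of codimension $c$ we have
\[
\mult_WD\le\begin{cases}k&c=1,\\ kc/2&2\le c\le g-1,\\ k(g+1)/2&c=g.\end{cases}
\]
\end{proposition}

\begin{proof}
The hypothesis forces $g\ge3$. First take $D=\Theta$. The zero scheme of $I_1(\Theta)$ is symmetric and has codimension at least $3$. By Theorem \ref{thm:hodge} and Proposition \ref{prop:symmetric}, it is empty or a reduced point. Let $m=\mult_W\Theta$. If $2\le c\le g-1$ and $2m>c$, then $I_1(\Theta)$ vanishes on $W$. If $c=g$ and $2m>g+1$, then $m\ge3$ and $I_1(\Theta)$ vanishes to order $2$ at $W$. Neither is possible. The bounds thus hold for $\Theta$ and its translates.

In general, write $D$ as a sum of translates of $\Theta$ and a divisor $D'$ having no such translate as a component. The bounds are additive, so it suffices to treat $D'$. It is symmetric, and we may assume that its level $k'$ is positive.

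For $t<2/k'$ the ideal $\JJ(tD')$ is admissible and symmetric. Its zero scheme lies in the support of $D'$, so it is not a translate of $\Theta$. It is therefore empty or a reduced point. By Facts \ref{facts}(2), we get $t\mult_WD'<c$ if $c<g$, and $t\mult_WD'<g+1$ if $c=g$. Now let $t$ tend to $2/k'$.
\end{proof}

This proves Theorem \ref{thm:gap}.

\subsection{Ideals of derivatives}\label{sub:derivatives}
We use differentiation of sections in the manner of \cite{ELN96}. Let $D$ have level $k$ and put $L=\OO_A(D)$. Let $\fb_n$ be the ideal generated locally by the derivatives of order at most $n$ of an equation of $D$. Then
\[
\ord_W\fb_n\ge\mult_WD-n,
\]
and principal symbols give a surjection
\begin{equation}\label{eq:symbol}
\Sym^nT_A\otimes L^{-1}\longrightarrow\fb_n/\fb_{n-1}.
\end{equation}

\begin{lemma}\label{lem:admissible}
The ideal $\JJ(\fb_n^t)$ is admissible whenever $t(k+2)<2$.
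\end{lemma}

\begin{proof}
The sheaf $\fb_n\otimes L$ is a quotient of the bundle of differential operators of order at most $n$ on $L$. This bundle is an iterated extension of the trivial bundles $\Sym^jT_A$. Since $\OO_A(2\Theta)$ is globally generated and has no $H^1$, it follows that $\fb_n\otimes L(2\Theta)$ is globally generated. Apply Facts \ref{facts}(3).
\end{proof}

\begin{lemma}\label{lem:setup}
Suppose that \eqref{eq:main} fails for $D$ and $W$. After replacing $D$ by a multiple, there is an integer $n$ such that
\[
k+2<2n\qquad\text{and}\qquad \ord_W\fb_n\ge cn .
\]
\end{lemma}

\begin{proof}
For a sufficiently large and divisible multiple, $m=\mult_WD$ is divisible by $c+1$ and $2m>(k+2)(c+1)$. Take $n=m/(c+1)$.
\end{proof}

The next lemma shows that the smallest order of vanishing in $\fb_n$ is reached only by taking all $n$ derivatives in normal directions.

\begin{lemma}\label{lem:valuation}
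Let $E$ be a prime divisor over $A$ with center $Y$, and put $v=\ord_E$. Suppose that $n\ge 1$ and $\fb_n\subseteq I_Y$. Near the generic point of $Y$, let $h$ be a section of $\fb_{n-1}$ and let $\xi$ be a vector field tangent to $Y$. Then
\[
v(h)\ge v(\fb_n)+v(I_Y)\qquad\text{and}\qquad v(\xi h)\ge v(\fb_n)+v(I_Y).
\]
\end{lemma}

\begin{proof}
Choose local coordinates $(s,x)$ at a general point of $Y$ such that the $x_i$ generate $I_Y$. The map $E\to Y$ is smooth at a general point of $E$. There we may complete the functions $s$ to coordinates $(s,u,\tau)$ with $E=\{\tau=0\}$. Write $\widetilde\partial$ for partial derivatives in this second system. The chain rule gives
\[
\tau\widetilde\partial_\tau h=\sum_i(\tau\widetilde\partial_\tau x_i)\,\partial_{x_i}h,\qquad
\partial_{s_j}h=\widetilde\partial_{s_j}h-\sum_i(\widetilde\partial_{s_j}x_i)\,\partial_{x_i}h .
\]
The operators $\tau\widetilde\partial_\tau$ and $\widetilde\partial_{s_j}$ do not lower $v$. Moreover $v(\tau\widetilde\partial_\tau h)=v(h)$, because $v(h)>0$. Since $\partial_{x_i}h\in\fb_n$, the first identity proves the bound for $h$, and the second then proves it for $\partial_{s_j}h$. Finally, $\xi$ is a combination of the fields $\partial_{s_j}$ and $x_i\partial_{x_{i'}}$.
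\end{proof}

\begin{proposition}\label{prop:nested}
Suppose that $(A,\Theta)$ is not a Jacobian and that \eqref{eq:main} fails for $D$ and $W$. Then there are GV subvarieties $Y_1\subsetneq Y_2$ with $W\subseteq Y_1$ and $3\le\dim Y_1<\dim Y_2\le g-4$.
\end{proposition}

\begin{proof}
If $W$ were a point, we could translate it to the origin, and the symmetric divisor $D+(-1)^*D$ would contradict Proposition \ref{prop:nonhyp}. So $\dim W\ge1$. By the same proposition, translates of $\Theta$ satisfy \eqref{eq:main}. We may therefore assume that none of them is a component of $D$.

Choose $n$ as in Lemma \ref{lem:setup}. Let $Y_1$ and $Y_2$ be defined by the admissible ideals $\JJ(\fb_n^{1/n})$ and $\JJ(\frac1nD)$. Then $W\subseteq Y_1\subseteq Y_2\subseteq D$, and so $\dim Y_2\le g-2$. There is a prime divisor $E$ with center $Y_1$ and $a(E)\le\frac1n\ord_E\fb_n$. Applying Lemma \ref{lem:valuation} to $\fb_1,\dots,\fb_n$ gives
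\[
\tfrac1n\ord_ED-a(E)\ge\ord_EI_{Y_1}.
\]
By Facts \ref{facts}(1) we get $\ord_EI_{Y_2}>\ord_EI_{Y_1}$, so $Y_1\ne Y_2$.

Thus $1\le\dim Y_1<\dim Y_2\le g-2$. Theorem \ref{thm:known}(4) excludes the dimensions $1$ and $g-2$. This forces $g\ge6$, and the same theorem then excludes $2$ and $g-3$.
\end{proof}

\section{Divisors on Jacobians}

\subsection{Curves of ordered fibers}\label{sub:curves}
Let $C$ be a smooth curve of genus $g\ge2$ with Jacobian $(A,\Theta)$. We identify each $\Pic^dC$ with $A$ by choosing a base point.

A general $\eta\in\Pic^{g+1}C$ satisfies $h^0(\eta)=2$ and $h^0(\eta(-p))=1$ for every $p\in C$. Effective divisors of degree $g+1$ containing $3p$ or $2p+2p'$ depend on only $g-1$ parameters, so $|\eta|$ contains none of them. Hence $\eta$ defines a simply branched cover $C\to\mathbb P^1$, with $4g$ branch points and monodromy group $S_{g+1}$. Its Galois closure is the smooth connected curve
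\[
\Gamma=\{(p_0,\dots,p_g)\in C^{g+1}\mid p_0+\dots+p_g\in|\eta|\}.
\]
As $\eta$ varies, these curves sweep out a dense open subset of $C^{g+1}$.

For $i\ne j$, the diagonal $p_i=p_j$ cuts out a reduced divisor $\Delta_{ij}$ on $\Gamma$. It is the fixed locus of the transposition $(ij)$. Put $\beta=4\cdot g!$. The map $\Gamma\to\mathbb P^1$ has $2g\,(g+1)!$ ramification points, divided equally among the transpositions. Therefore
\[
\deg\Delta_{ij}=\beta,\qquad \deg p_i=\beta/4,\qquad \deg p_i^*K_C=(g-1)\beta/2 .
\]

For $J\subset\{0,\dots,g\}$ with $|J|=d\le g$, write $p_J=\sum_{j\in J}p_j$. We have $h^0(p_J)=1$ at every point of $\Gamma$. The spaces $H^0(K_C-p_J)$ thus form a subbundle
\[
M_J\subseteq H^0(K_C)\otimes\OO_\Gamma
\]
of rank $g-d$. For $1\le d\le g-1$, the map $p_J$ sends $\Gamma$ to the smooth locus of $W_d$, and $M_J$ is the pullback of the conormal bundle.

\begin{lemma}\label{lem:degrees}
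With this notation,
\[
\deg M_J=-\frac{d(g-d)\beta}{2},\qquad \deg p_J^*\Theta=\frac{d(g-d+1)\beta}{4},\qquad \deg(p_0-p_1)^*\Theta=\frac{(g+1)\beta}{2}.
\]
\end{lemma}

\begin{proof}
The quotient of the trivial bundle by $M_J$ is filtered by the line bundles $p_j^*K_C\bigl(-\sum_{i\in J,\,i<j}\Delta_{ij}\bigr)$ for $j\in J$. Its degree is $d(g-1)\beta/2-\binom d2\beta$, which gives the first formula.

Let $x_j$ be the class of a fiber of the $j$-th projection from a power of $C$. Numerically, $\Theta$ pulls back to $(g+d-1)\sum x_j-\sum_{i<j}\Delta_{ij}$ under the sum map on $C^d$. It pulls back to $(g-1)(x_0+x_1)+\Delta_{01}$ under the difference map on $C^2$. Restricting to $\Gamma$ gives the other two formulas.
\end{proof}

\subsection{Semistability of the normal bundles}\label{sub:semistable}

\begin{proposition}\label{prop:semistable}
If $|J|=d\le g-1$, then $M_J$ is semistable of slope $-d\beta/2$.
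\end{proposition}

We prove this for all $d$ at once by a maximum principle.

\begin{proof}
Let $\epsilon_d=\mu_{\max}(M_J)+d\beta/2\ge0$, where $\mu_{\max}$ is the largest slope of a subbundle. By symmetry this depends only on $d$. Clearly $\epsilon_0=0$, and we set $\epsilon_g=0$. Suppose that the maximum of the $\epsilon_d$ is positive, and let $d$ be the first index at which it is attained.

Choose $i\in J$ and $j\notin J$, and let $\sigma=(ij)$. Let $F\subseteq M_J$ be a subbundle of maximal slope and of rank $r$, and put $F'=\sigma^*F\subseteq M_{\sigma J}$. We regard both as subbundles of $H^0(K_C)\otimes\OO_\Gamma$ and consider the sum map
\[
F\oplus F'\longrightarrow M_{J\setminus\{i\}}.
\]
Let $r+s$ be its generic rank and let $G$ be the saturation of its image. The kernel is isomorphic to $F\cap F'$, which has rank $r-s$ and is contained in $M_{J\cup\{j\}}$.

At each of the $\beta$ fixed points of $\sigma$, the fibers of $F$ and $F'$ coincide, so the sum map has rank $r$. Its cokernel in $G$ therefore has length at least $s\beta$. It follows that
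\begin{align*}
2r\Bigl(\epsilon_d-\frac{d\beta}2\Bigr)&\le\deg(F\cap F')+\deg G-s\beta\\
&\le(r-s)\Bigl(\epsilon_{d+1}-\frac{(d+1)\beta}2\Bigr)+(r+s)\Bigl(\epsilon_{d-1}-\frac{(d-1)\beta}2\Bigr)-s\beta .
\end{align*}
This is also valid for $d=g-1$, where $r=s$. The terms involving $\beta$ cancel, and we are left with
\[
2r\epsilon_d\le(r-s)\epsilon_{d+1}+(r+s)\epsilon_{d-1}.
\]
But $\epsilon_{d+1}\le\epsilon_d$ and $\epsilon_{d-1}<\epsilon_d$, a contradiction.
\end{proof}

Together with Lemma \ref{lem:degrees}, this proves Theorem \ref{thm:normal}. It also settles the case where $W$ is a point.

\begin{corollary}\label{cor:point}
A divisor $D$ of level $k$ on a Jacobian has multiplicity at most $k(g+1)/2$ at every point.
\end{corollary}

\begin{proof}
We may take the point to be $0$. Let $m=\mult_0D$, and let $n\le m$ be the multiplicity of $D$ at a general point of the surface $C-C$. The derivatives of order $n$ of an equation of $D$ define a nonzero section of $\Sym^n\Omega_A^1\otimes\OO_A(D)$ along this surface. At a general point $p-p'$, it takes values in the $n$-th symmetric power of the conormal space $H^0(K_C-p-p')$.

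Pull this section back to a general $\Gamma$ by $p_0-p_1$. We obtain a nonzero section of
\[
\Sym^nM_{\{0,1\}}\otimes(p_0-p_1)^*\OO_A(D).
\]
It vanishes to order at least $m-n$ on $\Delta_{01}$, since this divisor maps to $0$. Symmetric powers preserve semistability in characteristic zero. Hence
\[
(m-n)\beta\le-n\beta+k(g+1)\beta/2 ,
\]
which is the claim.
\end{proof}

\subsection{Subadjunction for ideals of derivatives}\label{sub:subadj}
We keep the notation of \S\ref{sub:derivatives}. Without the term $n\mu$, the inequality below is a numerical form of Kawamata's subadjunction theorem \cite{Kaw98}. We obtain the extra term by reducing modulo $p$, in the spirit of Schwede's $F$-adjunction \cite{Schw09}.

\begin{proposition}\label{prop:subadj}
Let $Y\subset A$ be a subvariety of codimension $r$, and let $N$ be the normal bundle of $Y_{\mathrm{reg}}$. Let $n\ge1$. Assume the following.
\begin{enumerate}
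\item The pair $(A,\fb_n^t)$ is log canonical at the generic point of $Y$, and some prime divisor $E$ with center $Y$ satisfies $a(E)=t\ord_E\fb_n$.
\item There is a dominant family of smooth connected projective curves $\Gamma\to Y_{\mathrm{reg}}$, on whose general member $N$ is semistable of slope $\mu$.
\end{enumerate}
Then
\[
t\,(L\cdot\Gamma-n\mu)\ge r\mu .
\]
\end{proposition}

\begin{proof}
Write $\fb=\fb_n$, $I=I_Y$, $v=\ord_E$, $\lambda=v(\fb)$ and $a=a(E)=t\lambda$. Let $\fb'\subset\fb$ be the ideal of sections with $v>\lambda$. Fix an ample line bundle $H$ on $A$ such that $\fb'\otimes H$ and $I\otimes H$ are globally generated. From now on we restrict all sheaves to $A\setminus\Sing Y$.

\step{Step 1: The leading terms of $\fb$.}
The quotient $\fb/\fb'$ is a torsion-free $\OO_Y$-module. By Lemma \ref{lem:valuation}, the ideal $\fb'$ contains $\fb_{n-1}$. At the generic point of $Y$, it also contains the derivatives of sections of $\fb_{n-1}$ along vector fields tangent to $Y$. Hence \eqref{eq:symbol} induces a surjection
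\begin{equation}\label{eq:leading}
N^{\otimes n}\otimes L^{-1}\longrightarrow\fb/\fb' .
\end{equation}

\step{Step 2: Reduction modulo $p$.}
Fix rational numbers $0<t'<t$ and $\mu'<\mu$. Spread out all the data, including $E$ and the family of curves, and reduce to an algebraically closed field of characteristic $p\gg0$. For $q$ a power of $p$, let $I^{[q]}$ be the Frobenius power of $I$. It is locally a complete intersection, so containment in $I^{[q]}$ can be tested at the generic point of $Y$. We need three facts.

First, for all large $q$ we have
\begin{equation}\label{eq:test}
\fb^{\lceil t'q\rceil}\not\subseteq I^{[q]}.
\end{equation}
Indeed, $\JJ(\fb^{t'})$ is trivial at the generic point of $Y$. It reduces to the test ideal by \cite[Theorem 6.8]{HY03}. For large $q$, the test ideal is the smallest ideal whose $q$-th Frobenius power contains $\fb^{\lceil t'q\rceil}$ \cite[\S2]{BMS08}.

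Second, we have
\begin{equation}\label{eq:large}
v(h)\ge qa\ \Longrightarrow\ h\in I^{[q]}.
\end{equation}
To see this, let $\omega$ be an invariant volume form on $A$, so that $v(\omega)=a-1$. Let $\Tr$ be the trace of the $q$-th power Frobenius on top forms, and let $\tau$ be a local equation of $E$. If $v(h)\ge qa$, then $h\omega$ is $\tau^{qa}$ times a form regular along $E$. Hence $\Tr(h\omega)$ has order at least $a$, and the regular function $\Tr(h\omega)/\omega$ lies in $I$. The same holds for every multiple of $h$. The trace generates the dual of the Frobenius pushforward of $\OO_A$, so this means that $h\in I^{[q]}$.

Third, on a general curve $\Gamma$ of the reduced family, every line bundle quotient of $N^{\otimes e}$ has degree at least $e\mu'$. Indeed, in characteristic zero the twist of $N|_\Gamma$ by a $\mathbb Q$-divisor of degree $-\mu'$ is semistable of positive slope, hence ample \cite[\S6.4]{Laz04}. Ampleness is preserved by reduction for $p\gg0$, and tensor products of nef bundles are nef in every characteristic \cite{Bar71}.

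\step{Step 3: A map to the socle.}
Put $\nu=\lceil t'q\rceil$. By \eqref{eq:test}, there is a largest $j\in\{0,\dots,\nu\}$ with $\fb^{\nu-j}(\fb')^j\not\subseteq I^{[q]}$. Let $i=\nu-j$, and let $l\ge0$ be the largest integer such that
\[
\mathfrak c=\fb^{i}(\fb')^jI^l\not\subseteq I^{[q]}.
\]
Since $v(\mathfrak c)\ge\nu\lambda+j+l$, the implication \eqref{eq:large} shows that
\begin{equation}\label{eq:small}
j+l<(t-t')\lambda q .
\end{equation}

By the choice of $l$, the ideal $\mathfrak c$ maps nontrivially to the line bundle
\[
(I^{[q]}:I)/I^{[q]}\cong(\det N)^{1-q}.
\]
This is generated locally by $(x_1\cdots x_r)^{q-1}$, where $I=(x_1,\dots,x_r)$. By the choice of $j$, multiplication descends to a nonzero map
\[
(\fb/\fb')^{\otimes i}\otimes(\fb')^{\otimes j}\otimes I^{\otimes l}\longrightarrow(\det N)^{1-q}.
\]
Composing with \eqref{eq:leading} and with suitable sections of $\fb'\otimes H$ and $I\otimes H$, we get a nonzero map
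\[
N^{\otimes ni}\longrightarrow L^{i}\otimes H^{j+l}\otimes(\det N)^{1-q}
\]
on $Y_{\mathrm{reg}}$. It stays nonzero on a general $\Gamma$. The third fact of Step 2 now gives
\[
(q-1)r\mu\le i\,(L\cdot\Gamma-n\mu')+(j+l)\,(H\cdot\Gamma).
\]
Divide by $q$ and let $q\to\infty$. Using \eqref{eq:small} and $i=\lceil t'q\rceil-j$, we obtain
\[
r\mu\le t'(L\cdot\Gamma-n\mu')+(t-t')\lambda\bigl(|L\cdot\Gamma-n\mu'|+H\cdot\Gamma\bigr).
\]
None of these numbers depends on $p$. It remains to let $t'\to t$ and $\mu'\to\mu$.
\end{proof}

\subsection{The main theorem}\label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (2). Suppose that \eqref{eq:main} fails for $D$ and $W$ on a Jacobian. Then $\dim W\ge1$ by Corollary \ref{cor:point}. Choose $n$ as in Lemma \ref{lem:setup}, and let $t$ be the log canonical threshold of $\fb_n$ at the generic point of $W$. Since $\ord_W\fb_n\ge cn$, we have $t\le1/n$.

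By Lemma \ref{lem:admissible}, the ideal $\JJ(\fb_n^t)$ defines a GV subvariety $Y\supseteq W$. By Theorem \ref{thm:known}(3), after a translation and possibly a change of sign, $Y=W_d$ with $1\le d\le g-1$.

The pair $(A,\fb_n^t)$ is log canonical near the generic point of $W$, hence at the generic point of $Y$. Together with Facts \ref{facts}(1), this verifies hypothesis (1) of Proposition \ref{prop:subadj}. Theorem \ref{thm:normal} gives hypothesis (2), with $r=g-d$ and $(r+1)\mu=2\,\Theta\cdot\Gamma>0$. We conclude that
\[
k\,\Theta\cdot\Gamma\ge n\mu+\frac{r\mu}{t}\ge n(r+1)\mu=2n\,\Theta\cdot\Gamma .
\]
This contradicts $k+2<2n$ and proves (2). Part (1) follows from (2) on hyperelliptic Jacobians, and from Proposition \ref{prop:nonhyp} on all other ppavs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (1), let $m=\mult_WD$, take a rational $t<2/k$, and put $j=\lfloor tm\rfloor-c+1$. If $j\ge1$, then $\JJ(tD)$ vanishes to order at least $j$ along $W$. It is the ideal of a GV subvariety, which lies in a translate of $\Theta$ by Theorem \ref{thm:known}(2). This translate has multiplicity at least $j$ along $W$, so $j\le(c+1)/2$ by Theorem \ref{thm:main}(1). In all cases $tm<c+j\le(3c+1)/2$, and we let $t\to2/k$.

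Part (2) combines Theorem \ref{thm:main}(2) with Proposition \ref{prop:nested}. Its conclusion forces $c\ge5$ and $g\ge8$, and it is incompatible with the generic vanishing conjecture.
\end{proof}

\subsection{Vector bundles on curves}\label{sub:bundles}
Theta divisors of vector bundles are a natural source of pluri-theta divisors, and they need not be symmetric.

\begin{corollary}\label{cor:bundles}
Let $\mathcal E$ be a vector bundle of rank $r$ and degree $r(g-1)$ on a smooth curve $C$ of genus $g\ge2$. Suppose that $H^0(\mathcal E\otimes\alpha)=0$ for some $\alpha\in\Pic^0C$. Then for $m\ge1$, every component of
\[
\{\alpha\in\Pic^0C\mid h^0(\mathcal E\otimes\alpha)\ge m\}
\]
has dimension at most $g+1-2m/r$.
\end{corollary}

\begin{proof}
Locally on $\Pic^0C$, the cohomology of $\mathcal E\otimes\alpha$ is computed by a square matrix. Its determinant defines a divisor $\Theta_{\mathcal E}$ of level $r$. Where the matrix has corank at least $m$, the determinant vanishes to order at least $m$. The locus in question thus lies in $\Sigma_m(\Theta_{\mathcal E})$, and Theorem \ref{thm:main}(2) applies.
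\end{proof}

\begin{example}
Let $C$ be hyperelliptic and let $1\le j\le(g+1)/2$. The divisor $W_{g-1}$ has multiplicity $j$ along $(j-1)g^1_2+W_{g-2j+1}$, which has codimension $2j-1$. So $k\Theta$ attains equality in \eqref{eq:main} for $c=2j-1$. Likewise, the direct sum of $r$ copies of a line bundle of degree $g-1$ attains equality in Corollary \ref{cor:bundles} for $m=rj$.
\end{example}

\end{document}
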